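\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathsf 1}
\newcommand{\de}{\,\mathrm d}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Sharp metastable densities]{Sharp metastable densities for the contact process on dynamical scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} Jacob, Linker and M\"orters found the exponent with which the metastable density of the contact process vanishes, as the infection rate tends to zero, on four scale-free networks with updating edges. We determine the exact order of this density for all four networks and all parameters outside the fast extinction phase. Apart from three explicit cases, we also find the leading constant. On the critical line, which their theorem omits, we prove slow extinction and show that the density is smaller than any power of the infection rate.}
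\end{quote}

\noindent\emph{MSc Classification:} Primary 05C82; Secondary 82C22.

\section{Introduction}

In the contact process an infected vertex recovers at rate one and infects each neighbour at rate $\lambda$. On a large scale-free network, vertices of high degree can sustain the infection for a very long time, however small $\lambda$ is \cite{CD09}. During this time the expected proportion of infected vertices stays near a value $\rho(\lambda)$, the \emph{metastable density}. The way in which $\rho(\lambda)$ vanishes as $\lambda\downarrow0$ reveals how the infection survives.

Jacob, Linker and M\"orters \cite{JLM22} consider networks with power-law exponent $\tau>2$ in which a vertex of expected degree $k$ contributes a rate of order $k^\eta$ to the updating of each of its potential edges. They find phases of fast and slow extinction and, in the latter, an exponent $\xi$ with $\rho(\lambda)=\lambda^{\xi+o(1)}$. In the \emph{local survival} phase, and for their weak kernel with $\eta>0$, their bounds differ by a power of $\log(1/\lambda)$, and they leave the true order open. Their theorem also omits the line $\tau=3$, $\eta\ge\frac12$, which separates fast from slow extinction.

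We close both gaps, and in most cases we obtain an asymptotic equivalent of $\rho(\lambda)$. The picture in the local survival phase is as follows. A powerful vertex, or \emph{star}, of expected degree proportional to $k$ stays infected for a time of roughly $\exp(\sigma\lambda^2k^{1-2(\eta\vee0)})$. It needs a time $\lambda^{-\alpha+o(1)}$ to infect other stars. We compute $\sigma$ and $\alpha$, and show that the probability of survival from a star jumps from almost zero to almost one where these two times agree. In the phases of \emph{quick spreading} we show that a mean-field equation, suitably corrected at the phase boundary, is asymptotically exact.

For static networks the order of the density, without the constant, was found by Mountford, Valesin and Yao \cite{MVY13} for the configuration model and by Can \cite{Can17} for preferential attachment. Huang and Durrett \cite{HD20} give sharp estimates for the lifetime of a static star. The mean-field equation, and the prediction of an exponentially small density at $\tau=3$, go back to Pastor-Satorras and Vespignani \cite{PV01}. Exponents for networks with updating vertices are obtained in \cite{JLM19,JLM24}. Dort and Jacob \cite{DJ23} identify the density in \cite{JLM22} with a survival probability on the local limit of the network, and this is our starting point.

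\section{Main results}

Fix $\beta,\varkappa>0$, $\gamma\in(0,1)$ and $\eta\in\R$. For $x,y\in(0,1]$ put
\[
w(x)=x^{-\gamma},\qquad \kappa(x)=\varkappa w(x)^\eta,\qquad \kappa_{xy}=\kappa(x)+\kappa(y),
\]
and let $\tau=1+1/\gamma$ and $\eta_+=\eta\vee0$. The network has vertex set $\{1,\dots,N\}$. Each pair $\{i,j\}$ is updated independently at rate $\kappa(i/N)+\kappa(j/N)$. Initially and at each update it is made an edge with probability $p_{ij}=\frac1Np(\frac iN,\frac jN)\wedge1$. We consider three \emph{product kernels}
\[
p(x,y)=\beta\, w(x\wedge y)\,v(x\vee y),\qquad
v(x)=\begin{cases}x^{-\gamma}&\text{(factor kernel)},\\ x^{\gamma-1}&\text{(preferential attachment kernel)},\\ 1&\text{(strong kernel)},\end{cases}
\]
and the \emph{weak kernel} $p(x,y)=\beta(x\vee y)^{-\gamma-1}$. The first two kernels coincide when $\tau=3$.

Start with every vertex infected, and let $I_N(t)$ be the expected proportion of infected vertices at time $t$. There is \emph{slow extinction} if, for every $\lambda$, the extinction time exceeds $e^{\eps N}$ with high probability for some $\eps>0$. There is \emph{metastability} if, for some $\eps>0$ and all sequences $s_N,t_N$ tending to infinity more slowly than $e^{\eps N}$, we have $\liminf I_N(t_N)>0$ and $I_N(s_N)-I_N(t_N)\to0$. We then write $\rho(\lambda)=\lim I_N(t_N)$; the limit exists by Proposition~\ref{limit} below.

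By \cite[Theorem 1]{JLM22}, slow extinction and metastability hold for the weak kernel, and for the product kernels if $\eta<\frac12$ or $\tau<3$. If $\eta\ge\frac12$ and $\tau>3$, the product kernels exhibit fast extinction: for small $\lambda$ the expected extinction time is at most a power of $\log N$.

For a product kernel let $V=\int_0^1v$ and
\[
\sigma=\begin{cases}\beta\int_0^1v(y)(1+\kappa(y))^{-2}\de y&\text{if }\eta<0,\\ \beta V(1+2\varkappa)^{-2}&\text{if }\eta=0,\\ \beta V\varkappa^{-2}&\text{if }\eta>0.\end{cases}
\]
Let $m=2/(1-2\eta_+)$ when $\eta<\frac12$, and define $\tau_c$, $\delta$ and $r$ by the following table.
\[
\begin{array}{l|c|c|c}
&\tau_c&\delta&r\\ \hline
\text{factor}&(\frac52+\eta_+)\wedge3&m(\tau-3)&\beta\lambda\\
\text{preferential attachment}&(2+2\eta_+)\wedge3&0&\beta^2\lambda^2/(2\gamma-1)\\
\text{strong}&(2+2\eta_+)\wedge3&m(\tau-2)&\beta^2\lambda^2
\end{array}
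\]
Finally, when $\eta<\frac12$ let $\alpha=\alpha_1\wedge\alpha_2$, where
\[
\alpha_1=\begin{cases}1+\delta&\text{if }\delta<0,\\ \delta+\max(1,-2\eta)&\text{if }\delta\ge0,\end{cases}
\qquad \alpha_2=2+m(\tau-3).
\]
Note that $\alpha>0$ when $\tau>\tau_c$.

\begin{theorem}\label{main}
The following hold as $\lambda\downarrow0$, where {\rm(a)--(c)} concern the product kernels.
\begin{itemize}
\item[(a)] {\bf Local survival.} Let $\eta<\frac12$ and $\tau>\tau_c$. Then
\[
\rho(\lambda)\sim R_\alpha(\lambda):=\frac{\beta V}{1-\gamma}\,\lambda\Big(\frac{\sigma\lambda^2}{\alpha\log(1/\lambda)}\Big)^{\frac{\tau-2}{1-2\eta_+}},
\]
unless $\delta=0$, $\tau>\frac52$ and $\eta<-\frac12$. In that case $(1-o(1))R_\alpha\le\rho\le(1+o(1))R_1$, so that still $\rho\asymp R_\alpha$.

\item[(b)] {\bf Quick spreading.} If $\tau<\tau_c$, then
\[
\rho(\lambda)\sim\beta V b\,\lambda\, r^{\frac{\tau-2}{3-\tau}},\qquad b=\Big(\frac{(\tau-1)\pi}{\sin(\pi(3-\tau))}\Big)^{\frac1{3-\tau}}.
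\]
If $\tau=\tau_c$ and $0<\eta<\frac12$, the same holds with $b$ the unique root of
\[
H(b):=(\tau-1)\int_0^\infty\frac{z^{2-\tau}\de z}{bz+\exp(-\omega z^{1-2\eta})}=1.
\]
Here $\omega=\sigma/\beta^2$ for the factor and strong kernels, and $\omega=(2\gamma-1)\sigma/\beta^2$ for preferential attachment. For the factor kernel with $\tau=\frac52$ and $\eta\le0$ we have $\rho(\lambda)\asymp\lambda^2$.

\item[(c)] {\bf The critical line.} If $\eta\ge\frac12$ and $\tau=3$, there is slow extinction and metastability. For the factor and preferential attachment kernels, $\rho(\lambda)\sim2e^{-1/(2\beta\lambda)}$. For the strong kernel,
\[
\rho(\lambda)\asymp\frac1\lambda\exp\Big(-\frac1{2\beta^2\lambda^2}+\frac4{3\beta\lambda}\Big).
\]

\item[(d)] {\bf The weak kernel.} For all $\tau$ and $\eta$ we have $\rho(\lambda)\sim(\beta\lambda)^{\tau-1}\int_0^\infty F$, where $F\colon(0,\infty)\to[0,1]$ is the unique nonzero integrable solution of
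\[
F=\frac{\mathcal KF}{1+\mathcal KF},\qquad \mathcal KF(z)=\int_0^\infty(z\vee z')^{-\gamma-1}F(z')\de z'.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The theorem gives the order of $\rho$ for every parameter outside the fast extinction phase. We do not determine the leading constant in three cases: the exception in (a), the last case of (b), and the strong kernel in (c). The estimate in the last case of (b) is already in \cite[Sections 3.2 and 4.1]{JLM22} and is included for completeness.
\end{remark}

\begin{remark}
For $\tau>3$ the static configuration model has density of order $\lambda^{2\tau-3}\log(1/\lambda)^{-(2\tau-4)}$, see \cite{MVY13}. For the factor kernel and every $\eta\le0$, the logarithmic exponent is instead $-(\tau-2)$. The two orders therefore differ, contrary to the expectation expressed in \cite[Section 4.1]{JLM22}; the lower bound proved there already points to this. For $\eta>0$, the lower bound displayed in Section~3.4 of the arXiv version of \cite{JLM22} has logarithmic exponent $-(\tau-2)(1-2\eta)$. This should read $-(\tau-2)/(1-2\eta)$, which is what the theorem in that section yields.
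\end{remark}

The proofs rest on two-sided integral inequalities for the survival probability on the local limit. For the \emph{lower bounds}, in Section~3, we show that each recovery of a star removes a standard exponential amount from a suitably measured reservoir of pending reinfections. This reduces its lifetime to a first passage problem for shot noise.

For the \emph{upper bounds}, in Section~4, we compare pending reinfections with the customers of an infinite-server queue. This is similar in spirit to the excursion recursion of \cite{BNNS21}. For $\eta\le0$ we also use the classical supermartingale for trees of bounded degree \cite{P92,MVY13}, which was applied to evolving trees in \cite{JLM22}. The arguments on the finite network are in the appendix, Section~5.

\subsubsection*{Notation}
We write $L=\log(1/\lambda)$, $\phi(u)=u/(1+u)$ and $Pf(x)=\int p(x,y)f(y)\de y$. Integrals without limits are over $(0,1]$. For all four kernels, $p\ge\beta$ and $P1\le Cw$. The constants $c,C>0$ do not depend on $\lambda$, which is small except in Section~5. Error terms are uniform over the types under consideration. We often use $\int_{\{w>k\}}w=k^{2-\tau}/(1-\gamma)$.

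\section{Lower bounds}

\subsection{Graphical representation and framework}

The local limit is the following evolving tree, whose vertices have types in $(0,1]$. At a vertex of type $x$, edges to new children of type in $\mathrm dy$ are born at rate $\kappa_{xy}p(x,y)\de y$, at all times in $\R$. Each lives for an exponential time of rate $\kappa_{xy}$. At a fixed time the types of the children with living edges thus form a Poisson process of intensity $p(x,y)\de y$.

Living edges carry \emph{marks} at rate $\lambda$, and vertices carry \emph{recoveries} at rate one. The infection follows paths that run forward in time, avoid recoveries and cross finitely many marks, in either direction. It \emph{survives} if it reaches infinitely many vertices. Let $\theta(x)$ be the survival probability when only the root, of type $x$, is infected at time $0$.

\begin{proposition}[cf.\ \cite{DJ23}]\label{limit}
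If there is metastability, then $\rho(\lambda)$ exists and equals $\int\theta$.
\end{proposition}

\begin{proposition}\label{critical}
For the product kernels with $\tau=3$ and $\eta\ge0$ there is slow extinction and metastability.
\end{proposition}

Both are proved in Section~5. In all cases of Theorem~\ref{main} we therefore have $\rho=\int\theta>0$.

A mark on an edge at the root is \emph{good} if the infection started from the child at that time survives within the child's subtree. Given the edges and marks at the root, this has probability $\theta(y)$ for a child of type $y$, by stationarity.

The \emph{first mark} of an edge is its first mark after time $0$. The age of a living edge is exponential. Hence the times $s$ and types $y$ of the first marks at the root form a Poisson process of intensity $\lambda p(x,y)h_{xy}(s)\de y\de s$, where
\begin{equation}\label{h}
1\ge h_{xy}(s)=\E e^{-\lambda(s\wedge \mathrm{age})}\ge\max\Big(e^{-\lambda s},\frac{\kappa_{xy}}{\kappa_{xy}+\lambda}\Big).
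\end{equation}
After its first mark an edge lives for a further exponential time of rate $\kappa_{xy}$. Put
\[
u^\pm(x)=\lambda\int p(x,y)\big(1+\lambda/\kappa_{xy}\big)^{\pm1}\theta(y)\de y .
\]

\begin{proposition}\label{lower}
We have $\theta\ge\phi(u^-)$ and $\theta\ge(1-2\lambda)\phi(\lambda P\theta)$.
\end{proposition}

\begin{proof}
The infection survives if a good first mark occurs before the first recovery $R$ of the root. By \eqref{h} this has probability at least $\E[1-e^{-u^-R}]=\phi(u^-)$.

Now let $u=\lambda P\theta(x)$. Since $\int_0^Re^{-\lambda s}\de s\ge R/(1+\lambda R)$, concavity shows that the probability is also at least
\[
\E\big[(1-\lambda R)(1-e^{-uR})\big]=\phi(u)-\lambda\big(1-(1+u)^{-2}\big)\ge(1-2\lambda)\phi(u).\qedhere
\]
\end{proof}

As $P\theta\ge\beta\rho$, it follows that $\inf\theta>0$ for each $\lambda$. Next take a product kernel and a set $S\subset(0,a]$ of positive measure, where $a=a(\lambda)\to0$. Write $A_S=\int_Sw\theta$, which is positive and bounded. Then
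\begin{equation}\label{conn}
\theta(y)\ge(1-2\lambda)\phi\big(\lambda\beta v(y)A_S\big)\qquad\text{for }y>a.
\end{equation}
Fatou's lemma gives
\begin{equation}\label{dens}
\rho\ge(1-o(1))\lambda\beta VA_S,\qquad \int_a^1v\theta\ge(1-o(1))\lambda\beta A_S\int v^2,
\end{equation}
the second inequality under the assumption $\int v^2<\infty$.

\subsection{The lifetime of a star}

Call an edge at the root \emph{short} if its first mark, at time $s$, is followed by a next mark at a time $s+d$ with $d\le L$. If moreover the child has no recovery in $[s,s+d]$, call this interval a \emph{bridge}. If the root is infected at the start of a bridge, it is infected at the end. By \eqref{h}, after thinning, the bridges form a Poisson process of intensity $\mathrm ds\,\nu(d)\de d$, where
\[
\nu(d)=\one_{d\le L}\,\lambda^2\int p(x,y)\frac{\kappa_{xy}}{\kappa_{xy}+\lambda}\,e^{-(1+\lambda+\kappa_{xy})d}\de y.
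\]
Define $Y$ by $Y_t=0$ for $t<0$ and $Y_0=1$. It is set to $0$ at each recovery of the root, and to $1$ at the end of each bridge at whose start it equals $1$. The root is infected whenever $Y=1$.

Edges that are not short are independent of $Y$. An edge is not short with probability at least $e^{-\lambda L}$, independently of whether its first mark is good. Hence
\begin{equation}\label{spread}
\theta(x)\ge1-\E\exp\Big(-e^{-\lambda L}\int_0^\infty Y_sU(s)\de s\Big),\qquad U(s)=\lambda\int p(x,y)h_{xy}(s)\theta(y)\de y.
\end{equation}
We introduce
\[
\Psi^-(x)=\int_0^\infty t\nu(t)\de t,\quad \Psi(x)=\lambda^2\int\frac{p(x,y)}{(1+\kappa_{xy})^2}\de y,\quad \Psi^+(x)=\lambda^2\int\frac{p(x,y)}{\kappa_{xy}^2}\de y.
\]
The integral in $\Psi^+$ also appears in \cite[Section 4.2]{JLM22}. For a product kernel, $p(x,y)=\beta w(x)v(y)$ for $y\ge x$, and $\int_0^xp(x,y)\de y=o(w(x))$ as $x\to0$. By dominated convergence, as $\lambda$ and $x$ tend to zero,
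\begin{equation}\label{psi}
\Psi^-(x)\sim\Psi(x)\sim\sigma\lambda^2w(x)^{1-2\eta_+},\qquad\text{and}\quad\Psi^+(x)\sim\Psi(x)\text{ if }\eta>0.
\end{equation}

Let $t_1<t_2<\cdots$ be a Poisson process of rate one, and let $E_1,E_2,\dots$ be independent standard exponential variables. Define
\[
\ell_{\psi,\mu}=\inf\Big\{t_i\colon \psi e^{-\mu t_i}+\sum_{j\le i}E_je^{-\mu(t_i-t_j)}\ge\psi\Big\}.
\]

\begin{proposition}\label{life}
The total infected time $\int_0^\infty Y_t\de t$ stochastically dominates $\ell_{\Psi^-(x),\,1+\kappa(x)}$.
\end{proposition}

\begin{proof}
Write $\psi=\Psi^-(x)$, $\mu=1+\kappa(x)$ and $\bar\nu(d)=\int_d^\infty\nu$. Then $\nu\ge\mu\bar\nu$ and $\int_0^\infty\bar\nu=\psi$. Reveal each bridge when it ends. In this filtration $Y$ jumps from $0$ to $1$ with intensity $J_t=\int_0^\infty Y_{t-d}\,\nu(d)\de d$. Consider the deficit
\[
D_t=\int_0^\infty(1-Y_{t-d})\bar\nu(d)\de d,\qquad D_0=\psi.
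\]
Its derivative is $J_t-Y_t\bar\nu(0)$. While $Y_t=1$ we thus have
\[
D_t'=-\int_0^\infty(1-Y_{t-d})\nu(d)\de d\le-\mu D_t.
\]
While $Y_t=0$, the derivative $D_t'$ equals the intensity of reinfection, and $D_t\uparrow\psi$ if no reinfection occurs. So the $i$th healthy period increases $D$ by an independent standard exponential variable $E_i$. The exception is when this would bring $D$ to $\psi$, in which case the period never ends.

Run the clock only while $Y=1$. The recoveries then occur at the times $t_i$, and just before $t_i$ the deficit is at most $\psi e^{-\mu t_i}+\sum_{j<i}E_je^{-\mu(t_i-t_j)}$. The claim follows.
\end{proof}

\begin{lemma}\label{shot}
{\rm(i)} If $\psi\to\psi_0\in(0,\infty)$ and $\mu\to\infty$, then $\ell_{\psi,\mu}$ converges in law to an exponential variable of mean $e^{\psi_0}$.

{\rm(ii)} For every $\eps>0$, $\P(\ell_{\psi,\mu}\le e^{(1-\eps)\psi})\to0$ as $\psi\to\infty$, uniformly in $\mu\ge1$.
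\end{lemma}

\begin{proof}
In (i) the almost sure limit is $\inf\{t_i\colon E_i\ge\psi_0\}$.

In (ii) we may take $\mu=1$ by monotonicity. Put $Z_i=\sum_{j\le i}E_je^{-(t_i-t_j)}$, and choose $z<1$ and $t_*$ with $z(1-e^{-t_*})>1-\eps$. Almost surely, none of the finitely many $t_i\le t_*$ qualifies once $\psi$ is large. Given a point $t_i=t$, Campbell's formula bounds the expectation of $e^{zZ_i}$ by
\[
\frac1{1-z}\exp\int_0^\infty\frac{ze^{-s}}{1-ze^{-s}}\de s=\frac1{(1-z)^2}.
\]
The expected number of qualifying $t_i\in(t_*,e^{(1-\eps)\psi}]$ is therefore at most $(1-z)^{-2}e^{(1-\eps)\psi-z(1-e^{-t_*})\psi}$, which tends to zero.
\end{proof}

\subsection*{Application to the quick phases}

Let $K=r^{-1/(3-\tau)}$. Put $\omega=0$ if $\tau<\tau_c$ or $\eta\le0$. Then $b$ solves $H(b)=1$ in all cases of (b); in the last case we take this as its definition. The function $H$ decreases strictly from $\infty$ to $0$. If $\eta>0$, one checks that
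\begin{equation}\label{omega}
\sigma\lambda^2K^{1-2\eta}\to\omega .
\end{equation}

Fix $b'<b$, and choose $\eps$ so small that the integral defining $H(b')$, with its prefactor, exceeds $1$ when restricted to $[\eps,1/\eps]$. Let $S=\{\eps K\le w\le K/\eps\}$ and write $A_S=b_\lambda K^{2-\tau}$. For $x\in S$ with $w(x)=zK$ we have
\[
\lambda P\theta(x)\ge(1-o(1))\,rA_Sw(x)=(1-o(1))\,b_\lambda z.
\]
This is immediate for the factor kernel, and follows from the second part of \eqref{dens} for the other two.

If $\omega=0$ we now use Proposition~\ref{lower}. If $\omega>0$, then $\eta>0$ and $h\ge1-o(1)$, and we use \eqref{spread}, Proposition~\ref{life} and Lemma~\ref{shot}(i), together with \eqref{psi} and \eqref{omega}. In both cases $\theta(x)\ge\Phi_{\lambda,z}(b_\lambda z)$, where $\Phi_{\lambda,z}$ is concave, vanishes at $0$, and satisfies
\[
\Phi_{\lambda,z}(t)\to\frac t{t+\exp(-\omega z^{1-2\eta})}.
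\]
Integrating against $w$ over $S$ gives $b_\lambda\ge(\tau-1)\int_\eps^{1/\eps}z^{1-\tau}\Phi_{\lambda,z}(b_\lambda z)\de z$. If $b_\lambda\le b'$, dividing by $b_\lambda>0$ and using concavity yields
\[
1\ge(\tau-1)\int_\eps^{1/\eps}z^{1-\tau}\,\frac{\Phi_{\lambda,z}(b'z)}{b'}\de z .
\]
For small $\lambda$ this contradicts the choice of $\eps$. Hence $b_\lambda>b'$. By \eqref{dens}, and letting $b'\uparrow b$, we obtain $\rho\ge(1-o(1))\beta Vb\lambda K^{2-\tau}$, the lower bound in (b).

\subsection*{Application to the local survival phase}

For $s>0$ define $k_s$ by $\sigma\lambda^2k_s^{1-2\eta_+}=sL$. Then
\[
k_s=\lambda^{-m+o(1)},\qquad R_s=\frac{\lambda\beta V}{1-\gamma}\,k_s^{2-\tau}.
\]
If $w(a)=\lambda^{-m+o(1)}$, then
\begin{equation}\label{scales}
a^{1-\gamma}v(a)=\lambda^{\delta+o(1)},\qquad \lambda^2a^{1-2\gamma}=\lambda^{\alpha_2+o(1)}.
\end{equation}

Fix a small $\eps>0$ and put $T=\lambda^{-\alpha-\eps}$. Let
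\[
S=\{k_{\alpha+3\eps}\le w\le Lk_{\alpha+3\eps}\},\qquad \theta_S=\inf_S\theta>0.
\]
For $x\in S$, \eqref{psi}, Proposition~\ref{life} and Lemma~\ref{shot}(ii) show that $\int_0^\infty Y\ge T$ with probability $1-o(1)$. We claim that, with probability $1-o(1)$, we have $U(s)\ge\lambda^{\alpha+o(1)}\theta_S$ during the first $T$ units of infected time. There are three cases.
\begin{itemize}
\item If $\alpha=\alpha_2$, use the children of type $y\in[\frac12,1]$. For these $h\ge\frac12$, and $\theta(y)\ge c\lambda\theta_S\int_Sw$ by \eqref{conn}. Now apply \eqref{scales}.
\item If $\alpha=\alpha_1$ and $\delta\ge0$, use the children of type $y\in S$. Here $\int_Sp(x,y)\de y=\lambda^{\delta+o(1)}$, and
\[
\lambda h\ge\frac{\lambda\kappa_{xy}}{\kappa_{xy}+\lambda}\ge\lambda^{\max(1,-2\eta)+o(1)}.
\]
\item If $\delta<0$, use $y\in S$ again. Now $\alpha=1+\delta$, and we may assume $\alpha+\eps<1$. Every finite healthy period of $Y$ lasts at most $L$. So with high probability the first $T$ units of infected time precede time $3LT=o(1/\lambda)$. Until then $h\ge e^{-\lambda s}\ge\frac12$.
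\end{itemize}
By \eqref{spread} and $1-e^{-t}\ge\phi(t)$ we get $\theta_S\ge(1-o(1))\phi(\lambda^{-\eps/2}\theta_S)$. Since $\theta_S>0$, this forces $\theta_S\to1$. Now \eqref{dens} gives $\rho\ge(1-o(1))R_{\alpha+3\eps}$. Letting $\eps\downarrow0$ proves the lower bound in (a).

\section{Upper bounds}

\subsection{Upper bound by a renewal argument}

The first lemma is a standard computation for the infinite-server queue.

\begin{lemma}\label{queue}
Let the intervals $[s,s+d]$, $s>0$, form a Poisson process of intensity $\mathrm ds\,\pi(\mathrm dd)$, where $\pi$ is a finite measure with first moment at most $\psi$. Let $\zeta$ be the first point of an independent Poisson process of rate one that lies in no interval. Then $1-\E e^{-u\zeta}\le\phi(e^\psi u)$ for $u>0$, and $\E\zeta\le e^\psi$.
\end{lemma}

\begin{proof}
A given time is uncovered with probability at least $e^{-\psi}$, and the uncovered points form a renewal process. Hence $\sum_{n\ge1}(\E e^{-u\zeta})^n\ge e^{-\psi}/u$, which is the first claim. Divide it by $u$ and let $u\downarrow0$ to get the second.
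\end{proof}

\begin{proposition}\label{upper}
If $\eta>0$, then $\theta\le\phi(e^{\Psi^+}u^+)$.
\end{proposition}

\begin{proof}
To each edge at the root that has a first mark, attach the interval from its first to its last mark. The expected length is at most $\int_0^\infty\lambda te^{-\kappa_{xy}t}\de t=\lambda/\kappa_{xy}^2$. Call the edge good if it has a good mark after time $0$. This has probability at most $(1+\lambda/\kappa_{xy})\theta(y)$.

Add independent fictitious edges so that $h=1$. The first marks of good edges then form a Poisson process of rate at most $u^+(x)$, independent of the other edges. Let $\zeta$ be the first recovery of the root not covered by an interval of these other edges.

Suppose that no good edge has its first mark before $\zeta$. Then no edge has marks both in $(0,\zeta)$ and after $\zeta$, so the root is never infected after $\zeta$. Every infection below the root descends from one of finitely many marks before $\zeta$, none of which is good. So the infection does not survive. Thus $\theta(x)\le1-\E e^{-u^+(x)\zeta}$, and Lemma~\ref{queue} applies with $\psi=\Psi^+(x)$.
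\end{proof}

For all four kernels and $\eta>0$ we have
\begin{equation}\label{crude}
u^+\le(1+C\lambda)\lambda P\theta,\qquad\Psi^+\le C\lambda^2w^{1-2\eta}.
\end{equation}

\subsection{Upper bound for slow updating}

Let $\eta\le0$. Put $M=\lambda^{-2}/L$, and define $a_0$ by $w(a_0)=M/L$. A vertex is \emph{heavy} if its type is at most $a_0$, and \emph{light} otherwise. It is \emph{overloaded} while it has more than $M$ living edges to children. A mark is \emph{blocked} if the child on its edge is heavy or the parent is overloaded.

The \emph{tame process} starts from a light vertex and runs in the subtree of that vertex. It does not use blocked marks to pass from parent to child.

Condition on the types and the lifetimes of all edges, which we call the \emph{environment}, and give weight $M^{-n/2}$ to the vertices of generation $n$. The drift of the total weight of the tame process is at most $-1+2\lambda\sqrt M$ times that weight. With $\eps_\lambda=2L^{-1/2}$ we therefore have
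\begin{equation}\label{quenched}
\P(\text{the root is infected in the tame process at time }t\mid\text{environment})\le e^{-(1-\eps_\lambda)t}.
\end{equation}

The tame process \emph{escapes} if it survives, or if a blocked mark occurs while the parent on its edge is infected. Otherwise it coincides with the true process. Let $q(x)$ be the escape probability, and set $q=1$ on $(0,a_0]$. Then $q\ge\theta$.

A mark at the root is \emph{escaping} if the child is heavy, or if the tame process started from the child at that time escapes. Such marks occur at rate $\lambda Pq(x)$.

\begin{proposition}\label{tame}
For $x>a_0$,
\begin{align}
q(x)&\le(1+o(1))\,\phi(\lambda Pq(x))+e^{-1/\lambda},\label{q}\\
\theta(x)&\le(1+o(1))\,\lambda\int_0^{a_0}p(x,y)\Big(\theta(y)+\frac\lambda{\kappa(x)}\wedge1\Big)\de y+2\lambda P(q\one_{(a_0,1]})(x)+e^{-1/\lambda}.\label{typ}
\end{align}
\end{proposition}

\begin{proof}
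Call a mark at the root \emph{active} if the root is infected in the tame process just before it. Consider a property of a mark that is determined by the environment and by later marks and recoveries. Given the environment, it is independent of activity. By \eqref{quenched} and the Mecke formula, the expected number of active marks with this property is at most $(1-\eps_\lambda)^{-1}$ times the rate of all marks with the property.

In particular there are finitely many active marks. Moreover, the number of living edges at the root is Poisson with mean at most $CM/L$. So an active mark occurs while the root is overloaded with probability at most $e^{-1/\lambda}$.

Outside this event, escape requires an active escaping mark, as one sees by considering the last exit of an infection path from the root. Let $u=\lambda Pq(x)$, and let $R$ be the first recovery of the root. Given $R$, the number of edges with an escaping mark in $[0,R]$ is Poisson with mean at most $uR$. So such a mark exists with probability at most $\phi(u)$. The expected number of active escaping marks after $R$ is at most
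\[
u\int_0^\infty\big(e^{-(1-\eps_\lambda)t}-e^{-t}\big)\de t\le2\eps_\lambda u.
\]
Hence $q(x)\le\phi(u)+2\eps_\lambda u+e^{-1/\lambda}$. This gives \eqref{q} if $u\le\eps_\lambda^{-1/2}$. For larger $u$, \eqref{q} follows from $q\le1$.

For \eqref{typ}, suppose that no active mark occurs while the root is overloaded, and that no active mark to a light child is escaping. Suppose also that no active mark to a heavy child is good or is followed by another mark on its edge. The true process then consists of the tame process, which does not survive, and finitely many non-surviving processes below heavy children. A mark is followed by another on its edge with probability at most $(\lambda/\kappa_{xy})\wedge1$. So \eqref{typ} follows from the first paragraph.
\end{proof}

\begin{proposition}\label{star}
For a product kernel, $x\le a_0$ with $w(x)\le CL\lambda^{-2}$, and $T>0$,
\[
\theta(x)\le\min\big(\lambda T,\,1+2\kappa(a_0)T\big)P\one_{(0,a_0]}(x)+\lambda TP(q\one_{(a_0,1]})(x)+\frac{e^{(1+o(1))\Psi(x)}}T+\lambda^c.
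\]
\end{proposition}

\begin{proof}
The first two terms bound the probability of an escaping mark at the root during $[0,T]$. For heavy children we count either the marks or the edges alive at some time in $[0,T]$.

To a mark at time $s>0$ on an edge to a light child attach an interval $[s,s+d]$. Here $s+d$ is the last later mark on this edge at which the child is infected in the tame process started from the child at time $s$. If there is none, $d=0$. By \eqref{quenched},
\[
\E d\le\lambda\int_0^\infty te^{-(1-\eps_\lambda+\kappa_{xy})t}\de t=\frac{\lambda}{(1-\eps_\lambda+\kappa_{xy})^2}\le2\lambda,\qquad\P(d>0)\le2\lambda.
\]
Suppose there is no escaping mark in $[0,T]$, and that some recovery $\zeta\le T$ of the root lies in none of these intervals. Then the root is never infected after $\zeta$, and the infection does not survive. It remains to find such a recovery.

Call an edge to a light child \emph{fast} if $\kappa(y)\ge\lambda^{1/4}$, and \emph{slow} otherwise. For a fast edge, cover all its intervals of positive length by a single interval starting at its first mark. Summing over the later marks, this interval has expected length at most
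\[
\frac{\lambda}{(1-\eps_\lambda+\kappa_{xy})^2}+\int_0^\infty\lambda e^{-\kappa_{xy}t}(2\lambda t+2\lambda)\de t\le(1+o(1))\frac\lambda{(1+\kappa_{xy})^2},
\]
where we used $\lambda^{1/4}\le\kappa_{xy}\le2\varkappa$. Let $\zeta$ be the first recovery outside these longer intervals. After adding fictitious edges so that $h=1$, Lemma~\ref{queue} gives $\P(\zeta>T)\le e^{(1+o(1))\Psi(x)}/T$.

The slow edges are independent of $\zeta$, and their children have types $y\le\lambda^{c_1}$ for some $c_1>0$. The expected number of their intervals that cover a given time is at most
\[
2\lambda^2\beta w(x)\int_0^{\lambda^{c_1}}v\le\lambda^c.\qedhere
\]
\end{proof}

In the applications below we set $f=\theta$ if $\eta>0$, and $f=q$ if $\eta\le0$.

\subsection*{Application to the local survival phase}

Let $\alpha'=\alpha\wedge1$ if $\delta=0$, and $\alpha'=\alpha$ otherwise. The two numbers differ exactly in the exceptional case of (a), where $\alpha'=1$. We show that $\rho\le(1+o(1))R_{\alpha'}$.

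Define $a$ by $w(a)=\lambda^{-m}$ if $\eta>0$, and let $a=a_0$ if $\eta\le0$. By Proposition~\ref{upper} and \eqref{crude}, or by \eqref{q},
\begin{equation}\label{lin}
f\le C\lambda Pf+e^{-1/\lambda}\qquad\text{on }(a,1].
\end{equation}

\emph{Step 1: vertices of type above $a$.} Let $g=v+\lambda L^2w$. We claim that
\begin{equation}\label{test}
\lambda\int_a^1wg\le\lambda^c,\qquad\lambda P(g\one_{(a,1]})\le Cg/L\quad\text{on }(a,1].
\end{equation}
For the factor kernel both follow from $\lambda\int_a^1w^2\le\lambda^c$, which holds because $1+\delta>0$. For the other two kernels we have
\[
\int_a^1wv\le CL,\qquad\lambda^2\int_a^1w^2\le\lambda^c,\qquad w(x)\int_x^1v^2\le CL\,(w+v)(x)\quad(x>a),
\]
the second because $\alpha_2>0$. Inserting these into $P(g\one_{(a,1]})(x)=\beta v(x)\int_a^xwg+\beta w(x)\int_x^1vg$ proves \eqref{test}.

On $(a,1]$ we have $P\one_{(0,a]}\le Ca^{1-\gamma}v$. So \eqref{lin} and \eqref{test} show that the finite number $Q=\sup_{(a,1]}f/g$ satisfies $Q\le C\lambda a^{1-\gamma}+CQ/L$. Therefore
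\begin{equation}\label{light}
f\le C\lambda a^{1-\gamma}g\quad\text{on }(a,1],\qquad\int_a^1wf\le\lambda^ca^{1-\gamma}.
\end{equation}

\emph{Step 2: stars below the threshold.} Fix a small $\eps>0$, and let $x\le a$ satisfy $w(x)\le k_{\alpha'-2\eps}$. We have $\int_a^1vg\le\lambda^{o(1)}(1+av(a)^2)$. With \eqref{scales} and \eqref{light} this gives
\[
P\one_{(0,a]}(x)\le\lambda^{\delta+o(1)},\qquad
\lambda P(f\one_{(a,1]})(x)\le\lambda^{o(1)}\big(\lambda^{\alpha_2}+\lambda^{2+2\delta}\big)\le\lambda^{\alpha'+o(1)}.
\]
The last step uses $\alpha'\le2+2\delta$. This holds because $0<\alpha'\le1+\delta$ if $\delta\le0$, and $\alpha_2\le2+\delta$ if $\delta>0$.

If $\eta>0$, then $\alpha'\le1+\delta$, and $e^{\Psi^+(x)}\le\lambda^{-\alpha'+2\eps+o(1)}$ by \eqref{psi}. Proposition~\ref{upper} gives $\theta(x)\le\lambda^\eps$.

If $\eta\le0$, apply Proposition~\ref{star} with $T=\lambda^{-\alpha'+\eps}$. Its second and third terms are at most $\lambda^{\eps+o(1)}$. So is its first term if $\delta\le0$, since then $\alpha'\le1+\delta$. If $\delta>0$, we use $\kappa(a_0)=\lambda^{-2\eta+o(1)}$ to bound the first term by $\lambda^{o(1)}(\lambda^\delta+\lambda^{\alpha_1}T)$.

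In all cases $\theta(x)\le\lambda^c$. Since $a^{1-\gamma}$ and $k_{\alpha'-2\eps}^{2-\tau}$ differ by a factor of order a power of $L$, we conclude that
\begin{equation}\label{mass}
\int_0^aw\theta\le(1+o(1))\frac{k_{\alpha'-2\eps}^{2-\tau}}{1-\gamma}.
\end{equation}

\emph{Step 3: the density.} If $\eta>0$, integrate the bound of Proposition~\ref{upper} over $(a,1]$. There $\Psi^+$ is bounded and tends to zero pointwise, so $\int_a^1e^{\Psi^+}v\to V$. If $\eta\le0$, integrate \eqref{typ} and use $\int v\cdot((\lambda/\kappa)\wedge1)\le\lambda^c$. In both cases, since $P1\le Cw$,
\[
\rho\le a+(1+o(1))\lambda\beta V\int_0^aw\theta+C\lambda\int_a^1wf+\lambda^{1+c}a^{1-\gamma}.
\]
We have $a\le\lambda^{2+o(1)}a^{1-\gamma}$. Hence \eqref{light} and \eqref{mass} give $\rho\le(1+o(1))R_{\alpha'-2\eps}$. Letting $\eps\downarrow0$ completes the proof of (a).

\subsection*{Application to the quick phases}

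In the last case of (b), the bound $\rho\le C\lambda^2$ is proved in \cite[Section 4.1]{JLM22}. Consider the other cases, and recall that $K=r^{-1/(3-\tau)}$. Let $w(a)=K$, and let $\psi=\Psi^+$ if $\eta>0$ and $\psi=0$ otherwise.

By \eqref{crude} and \eqref{omega}, $\psi$ is bounded on $(a,1]$ and tends to zero pointwise. By \eqref{psi}, it tends to $\omega z^{1-2\eta}$ at the type with $w=zK$. Proposition~\ref{upper} and \eqref{q} give
\begin{equation}\label{mf}
f\le(1+o(1))\,\phi(e^{\psi}\lambda Pf)+\mathcal E.
\end{equation}
Here $\mathcal E=0$ if $\eta>0$. If $\eta\le0$, we have the factor kernel with $\tau<\frac52$, and $\mathcal E=\one_{(0,a_0]}+e^{-1/\lambda}$. As $K$ is then smaller than $w(a_0)$ by a power of $\lambda$, we have $\int w\mathcal E=o(K^{2-\tau})$ and $\int\mathcal E=o(\lambda K^{2-\tau})$.

Let $A=\max(\int wf,\,bK^{2-\tau})$ and write $A=b_\lambda K^{2-\tau}$. For the factor kernel, $\lambda Pf\le rAw$. For the other two let $B=\int vf$, so that $Pf\le\beta(wB+vA)$. Then \eqref{mf} gives
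\[
B\le\int_0^av+C\lambda LB+(1+o(1))\lambda\beta A\int v^2 .
\]
Since $\int_0^av\le C/K=CrK^{2-\tau}\le C\lambda^2A$, we get $\lambda\beta B\le(1+o(1))rA$. Hence
\[
\lambda Pf\le(1+o(1))\,rAw+\lambda\beta Av .
\]
On $(0,a]$ the last term is $O(\lambda)rAw$, because $v/w\le a^{2\gamma-1}=r$ there. On $(a,1]$ it contributes at most $C\lambda LA$ to $\int wf$. For all three kernels, substituting $w=zK$, we obtain
\[
\int wf\le(1+o(1))\,A\,(\tau-1)\int_{1/K}^\infty\frac{z^{2-\tau}\de z}{b_\lambda z+e^{-\psi}}+o(A).
\]
Suppose $b_\lambda\ge b'>b$ along a sequence. Then the left side equals $A$, and dominated convergence gives $1\le H(b')$, which is false. So $b_\lambda\to b$.

Finally, integrating \eqref{mf} over $(a,1]$ gives $\rho\le a+(1+o(1))\lambda\beta VA$, and $a=K^{1-\tau}=o(\lambda A)$. This proves (b).

\subsection*{Application to the critical line}

Here $\gamma=\frac12$, and we write $r=\beta\lambda$ for all three kernels. We have $\Psi^+\le C\lambda^2$ and $\kappa_{xy}\ge\varkappa w(x\wedge y)^{1/2}$. By Propositions~\ref{lower} and~\ref{upper}, $\theta=\phi(u)$ with
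\begin{equation}\label{crit}
u(x)=(1+O(\lambda^2))\,\lambda P\theta(x)+O(\lambda^2)\int\frac{p(x,y)}{w(x\wedge y)^{1/2}}\,\theta(y)\de y.
\end{equation}
Let $A=\int w\theta>0$. We use $\int w=2$, $\int w^{3/2}<\infty$ and $\int w\,\phi(tw)=2t\log(1+1/t)$.

For the factor kernel, \eqref{crit} gives $u=rAw\,(1+O(\lambda^2+\lambda w^{-1/2}))$. Inserting this into $A=\int w\phi(u)$ yields
\[
\frac1{2r}=(1+O(\lambda^2))\log\Big(1+\frac1{rA}\Big)+O(\lambda).
\]
So $rA\sim e^{-1/(2r)}$, and $\rho=\int\phi(u)\sim2rA$, as claimed.

For the strong kernel, $P\theta=\beta(\rho w+A-n)$, where $n(x)=\int(w(x)\wedge w(y))\theta(y)\de y$. From $c\lambda A\le u\le C\lambda(\rho w+A)$ we get $\rho\asymp\lambda A$, and then $\theta\le C\rho(1+\lambda w)$. Thus $\int w^{1/2}\theta\le C\rho$ and $n\le C\rho w^{1/2}$, and \eqref{crit} becomes
\begin{equation}\label{crit2}
u=(1+O(\lambda^2))\,r(\rho w+A)-rn+O(\lambda^2\rho w^{1/2}).
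\end{equation}
As $\phi$ is Lipschitz and $\lambda\rho\asymp\lambda^2A$, it follows that $A=(1+O(\lambda^2))\int w\,\phi(r\rho w+rA)$. Using $s(1-2\phi(t+s))\le\phi(t+s)-\phi(t)\le s$, we deduce
\[
(1+O(\lambda^2))A=2r\rho\log\Big(1+\frac1{r\rho}\Big)+2rA+O(rA^2).
\]
Since $A\le2$, this first shows that $\log(1+1/(r\rho))\ge c\lambda^{-2}$, so that $A,\rho\le e^{-c/\lambda^2}$. It then gives
\begin{equation}\label{crit3}
2r\rho\log\frac1{r\rho}=A\,(1-2r+O(\lambda^2)).
\end{equation}

Next, $\int(u-\theta)\le\int u^{3/2}=O(\rho^{3/2})$ is negligible. So \eqref{crit2} gives $\int|\theta-rA|=O(\lambda\rho)$. Since $\int(w(x)\wedge w(y))\de x\le2$ and $\iint w(x)\wedge w(y)\de x\de y=\frac43$, we have $\int n=\frac43rA+O(\lambda\rho)$. Integrating \eqref{crit2} now yields
\[
\rho=2r\rho+rA-\tfrac43r^2A+O(\lambda^2\rho),\qquad\text{that is,}\qquad \frac{rA}\rho=1-\tfrac23r+O(\lambda^2).
\]
With \eqref{crit3} we find $2r^2\log(1/(r\rho))=1-\frac83r+O(\lambda^2)$. This proves (c).

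\subsection*{Application to the weak kernel}

Let $a=(\beta\lambda)^{1/\gamma}$, and note that $a_0=o(a)$. By Proposition~\ref{upper} and \eqref{crude}, or by \eqref{q}, we have $f\le(1+o(1))\phi(\lambda Pf)+e^{-1/\lambda}$ on $(a_0,1]$.

Put $g(x)=(x/a)^{-\gamma-1}$. For a constant $D\ge1$ we have, on $(Da,1]$,
\[
\lambda P\one_{(0,Da]}=Dg,\qquad\lambda P(g\one_{(Da,1]})\le CD^{-\gamma}g.
\]
Taking $D$ large and arguing as for \eqref{light}, we get $f\le C(1\wedge g)$. In the other direction, Proposition~\ref{lower} shows that $\theta_0=\inf_{(0,a/2]}\theta>0$ satisfies $\theta_0\ge(1-2\lambda)\phi(2^\gamma\theta_0)$. So $\theta_0\ge1-2\lambda-2^{-\gamma}$.

The substitution $x=az$ turns $\lambda P$ into $\mathcal K$. Along any sequence $\lambda\to0$, let $F_-(z)=\liminf\theta(az)$ and $F_+(z)=\limsup f(az)$. By Fatou's lemma and the bounds above, these functions are integrable and satisfy
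\[
0<\phi(\mathcal KF_-)\le F_-\le F_+\le\phi(\mathcal KF_+)<1.
\]
We now use the symmetry argument of Brezis and Oswald \cite{BO86}. With integrals over $(0,\infty)$,
\[
\int\frac{F_-F_+}{1-F_+}\le\int F_-\,\mathcal KF_+=\int F_+\,\mathcal KF_-\le\int\frac{F_-F_+}{1-F_-}.
\]
The left side is finite because $\mathcal K1(z)\le Cz^{-\gamma}$, and its integrand dominates that of the right side. Hence $F_-=F_+$ almost everywhere, and then everywhere by the preceding display. This function solves the equation in (d).

The same argument, applied to the minimum and maximum of two nonzero integrable solutions, proves uniqueness. Dominated convergence gives $\rho/a\to\int_0^\infty F$, which proves (d).

\section{Appendix: The finite network}

By self-duality, $I_N(t)$ is the probability that the infection started from one uniformly chosen vertex is alive at time $t$. In particular it is nonincreasing in $t$.

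\begin{proof}[Proof of Proposition~\ref{limit}]
The result is due to Dort and Jacob \cite[Section 8]{DJ23}. Their setting assumes that $p(x,y)\kappa_{xy}$ is integrable, which can fail for $\eta>0$, so we give the argument.

Fix $t$ and a vertex $i$ with $i/N\to x>0$. Consider the periods between updates during which an edge $\{i,j\}$ is present and carries an infection mark in $[0,t]$. Different pairs are independent. A pair has one such period with probability at most $\lambda tp_{ij}$, and two with probability at most $(\lambda tp_{ij})^2$. Moreover $\max_jp_{ij}\to0$ and $\sum_jp_{ij}\to P1(x)<\infty$. So the marks of these periods, together with the types $j/N$, converge in law to those at a vertex of type $x$ in the tree.

Reveal them at each newly infected vertex, and stop at time $t$ or once $n$ vertices have been infected. With high probability no vertex is met twice. Hence the stopped process converges in law to the stopped process on the tree with a uniform root type.

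Let $Z$ be the total number of vertices infected on that tree. Then
\[
\limsup_NI_N(t)\le\P(Z\ge n)+\P(Z<n\text{ and the infection is alive at time }t).
\]
The infection dies out if $Z<\infty$. Letting $t\to\infty$ and then $n\to\infty$ gives $\lim_t\limsup_NI_N(t)\le\int\theta$.

Conversely, each newly infected vertex remains infected for a time $t$ with probability $e^{-t}$, independently. So $\liminf_NI_N(t)\ge\P(Z\ge n)-(1-e^{-t})^n$ for all $n$, and therefore $\liminf_NI_N(t)\ge\int\theta$.

It follows that $I_N(t_N)\to\int\theta$ if $t_N\to\infty$ slowly enough. Metastability extends this to all admissible sequences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{critical}]
Fix $\lambda>0$. In this proof constants may depend on $\lambda$, but $c$ does not depend on the small number $a>0$ chosen below. Call the vertices in $(aN,N/2]$ stars and those in $(N/2,N]$ connectors, and write $w_j=w(j/N)$. All three kernels satisfy $p(x,y)\ge\beta w(x\wedge y)$.

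A pair \emph{transmits} in $[k,k+1]$ if it is updated in the first half of this interval, has an infection mark in the second half, and is an edge at the first such mark. Given the past, these events are independent. They have probabilities at least $cp_{ij}$, because all update rates are at least $2\varkappa$.

Suppose that $n\le\eps N$ connectors are infected at time $k$, where $\eps$ is small in terms of $a$. With probability at least $1-e^{-cn}$, a third of them do not recover in $[k,k+1]$. Given this, each star $j$ independently receives a transmission from one of them, and has no recovery in $[k,k+2]$, with probability at least $cnw_j/N$.

The sum of $w_j$ over these stars has mean at least $cn\log(1/a)$, and its summands are at most $a^{-1/2}$. So it is at least $cn\log(1/a)/2$ with probability at least $1-e^{-c_an}$. Given this, each connector independently receives a transmission from these stars in $[k+1,k+2]$, and does not recover in that interval, with probability at least $cn\log(1/a)/N$.

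Now fix $a$ small enough. Then, whatever the past, at least $2n$ connectors are infected at time $k+2$ with probability at least $1-3e^{-c'n}$, for some $c'>0$. Iterating, there is $\eps'>0$ such that $n$ infected connectors lead to survival until time $e^{\eps'N}$ with probability at least $1-Ce^{-c'n}-o(1)$. This proves slow extinction.

Finally, suppose some vertex is infected at time $k$. Since $p_{ij}\ge\beta/N$, at least $n$ connectors are infected at time $k+1$ with probability at least some $c_n>0$, uniformly in the past and in large $N$. Hence $\liminf_NI_N(e^{\eps'N})>0$, and
\[
\limsup_N\big(I_N(t)-I_N(e^{\eps'N})\big)\le(1-c_n)^{\lfloor t\rfloor}+Ce^{-c'n}.
\]
Letting $t\to\infty$ and then $n\to\infty$ proves metastability.
\end{proof}

\end{document}
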